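\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Fh}{{}_2F_1}
\newcommand{\sm}{\setminus}

\title{No Gauss--Kuzmin formula in quadratures for Klein sails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

For a simplicial cone $C\subset\R^n$, the Klein sail of $C$ is the boundary of the convex hull of the non-zero lattice points of $C$. When $n=2$, the lattice lengths of its edges are partial quotients of a continued fraction. The relative frequency of an edge of length $m$ is then given by the Gauss--Kuzmin formula
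\[
\log\Big(1+\frac1{m(m+2)}\Big).
\]

V.I. Arnold asked for the corresponding statistics of faces in higher dimension \cite{Arn}. M. Kontsevich and Yu. Suhov proved that such statistics exist \cite{KS}. O. Karpenkov defined the relative frequency $\mu(F)$ of a face $F$ as the invariant measure of the set of cones whose sail has $F$ as a face \cite{Kar07}. He estimated some of these numbers for $n=3$ and remarked that an explicit calculation did not seem feasible; see also the problem list \cite{Kar17}. A. Illarionov obtained the asymptotic mean number of faces of a given type, in every dimension, for faces with an interior lattice point \cite{Ill}. G. Aggarwal and K. Andritsch have recently studied the distribution of faces for $n=3$ \cite{AA}. To our knowledge, it has remained open whether the frequencies have a closed form, as they do for $n=2$.

We show here that they do not when $n\geq5$. By a closed form we mean an expression in quadratures; this includes multiple polylogarithms, the natural successors of the logarithm above. We first compute the frequencies of a class of simplices in every dimension (Propositions \ref{simplex} and \ref{sphere}). For each $n\geq5$ we then find in this class a family $F_m$, with $F_m$ of volume $m$, such that $\mu(F_m)$ is a non-Liouvillian function of $m$. In particular, no polylogarithmic expression in $m$ equals $\mu(F_m)$ for infinitely many $m$ (Theorem \ref{main}). This is unconditional.

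For almost all members of the family, the motivic lift of $\mu(F_m)$ is not mixed Artin--Tate (Theorem \ref{nontate}). The corresponding statement about the individual real numbers $\mu(F_m)$ depends on the period conjecture. Finally, the dimension five is the first one for faces with an interior lattice point: for $n\leq4$ their frequencies are mixed Tate periods (Theorem \ref{low}). We do not treat the other faces in dimension at most four.

\section{Integral representation of the frequencies}

\subsection{Faces and the M\"obius measure}

Let $\Lambda\subset\R^n$ be a lattice. A \emph{cone} will be a set $C=\{\ell_1\geq0,\dots,\ell_n\geq0\}$, where the $\ell_i$ are independent linear forms. Let $F$ be a lattice polytope of dimension $n-1$ in a hyperplane $\{h=1\}$, with $h$ linear. Then $F$ is a face of the sail of $C$ if and only if
\begin{equation}\label{face}
F\subset C,\quad\text{and every non-zero $x\in C\cap\Lambda$ with $h(x)\leq1$ lies in $F$.}
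\end{equation}

Write $\ell_i=(\ell_{i1},\dots,\ell_{in})$ and $\Omega_i=\sum_k(-1)^{k-1}\ell_{ik}\bigwedge_{j\neq k}d\ell_{ij}$. The form
\begin{equation}\label{mobius}
\omega=\frac{\Omega_1\wedge\dots\wedge\Omega_n}{\det(\ell_{ik})^n}
\end{equation}
is regular on the complement of $\{\det=0\}$ in $(\PP^{n-1})^n$, and it is invariant under $\mathrm{GL}_n$. Its absolute value defines a measure on the set of cones, called the M\"obius measure. Following \cite{Kar07}, we let $\mu(F)$ be the measure of the set of cones which satisfy \eqref{face}. By invariance, $\mu(F)$ depends only on the isomorphism class of the pair $(\Lambda,F)$. We may therefore fix $F$ and vary $\Lambda$.

Until Section \ref{lowdim}, $F$ is the convex hull of the standard basis $e_1,\dots,e_n$, and $h(x)=x_1+\dots+x_n$.

\subsection{Simplices with one obstacle behind each facet}

\subsubsection{Example}
Take $n=2$ and $\Lambda=\Z^2+\Z\frac1m(1,-1)$, so that $F$ has lattice length $m$. The lattice points next to $F$ on its line are $\frac1m(-1,m+1)$ and $\frac1m(m+1,-1)$. A cone has the face $F$ when it contains $F$ and neither of these points. With $\ell_1=(1,x)$ and $\ell_2=(y,1)$, we get
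\[
\mu(F)=\int_0^{\frac1{m+1}}\!\!\int_0^{\frac1{m+1}}\frac{dx\,dy}{(1-xy)^2}
=\log\Big(1+\frac1{m(m+2)}\Big).
\]

\subsubsection{General case}
In what follows, $X$, $W$, $N$ and $s$ are $n\times n$ matrices with zero diagonal. The entrywise product is denoted by $X\circ s$, and $1/W$ is the matrix with off-diagonal entries $1/W_{ik}$. Let $\Delta$ be the product of $n$ simplices defined by $s_{ik}\geq0$ and $\sum_k s_{ik}\leq1$ for each $i$. For $X$ near $0$ and $W$ with large entries, put
\begin{equation}\label{defJ}
J(X)=\int_\Delta\frac{\prod_{i\neq k}ds_{ik}}{\det(1+X\circ s)^n},
\qquad
I(W)=\frac{J(1/W)}{\prod_{i\neq k}W_{ik}}.
\end{equation}

\begin{prop}\label{simplex}
Let $\Lambda\supset\Z^n$ be a lattice with $h(\Lambda)=\Z$, such that each coordinate induces an isomorphism $\Lambda/\Z^n\to\frac1m\Z/\Z$. Suppose that for each $i$ the lattice contains a point
\[
w^{(i)}=\frac1m\Big(-e_i+\sum_{k\neq i}W_{ik}e_k\Big)
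\]
with $h(w^{(i)})=1$ and $W_{ik}\geq n$ for all $k\neq i$. Then $\mu(F)=I(W)$.
\end{prop}

\begin{proof}
Let $C$ satisfy \eqref{face}. Then $\ell_j(e_k)\geq0$ for all $j$ and $k$, and no $w^{(i)}$ lies in $C$. If $\ell_j(w^{(i)})<0$, then
\[
\ell_j(e_i)>\sum_{k\neq i}W_{ik}\ell_j(e_k),
\]
so $\ell_j(e_i)>\ell_j(e_k)$ for every $k\neq i$. Each form is thus negative at no more than one of the $n$ points $w^{(i)}$. Hence there is exactly one way to number and scale the forms so that $\ell_i(w^{(i)})<0$ and $\ell_i(e_i)=1$. Their matrix is then $1+N$, with
\begin{equation}\label{domain}
N_{ik}\geq0,\qquad\sum_{k\neq i}W_{ik}N_{ik}<1.
\end{equation}

Conversely, suppose that $N$ satisfies \eqref{domain}. The matrix $1+N$ is diagonally dominant, so it has positive determinant and defines a cone $C$. This cone contains $F$. Let $x\neq0$ be a point of $C\cap\Lambda$ with $h(x)\leq1$. If all its coordinates are non-negative, then $h(x)=1$ and $x\in F$.

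Otherwise let $x_i=-j/m$, with $j\geq1$, be its smallest coordinate. The $i$-th coordinate of $x-jw^{(i)}$ vanishes, so this point lies in $\Z^n$:
\[
x=jw^{(i)}+\sum_{k\neq i}b_ke_k,\qquad b_k\in\Z.
\]
If $b_k\geq1$ for some $k$, then $x_k\geq1+jn/m$ and
\[
h(x)\geq1+\frac{jn}m-\frac{j(n-1)}m>1,
\]
which is false. So all the $b_k$ are non-positive. But then $\ell_i(x)\leq j\ell_i(w^{(i)})<0$, and $x\notin C$. This contradiction proves \eqref{face}.

The frequency is therefore the integral of $\det(1+N)^{-n}$ over the domain \eqref{domain}. The substitution $N_{ik}=s_{ik}/W_{ik}$ turns it into $I(W)$.
\end{proof}

\subsection{An average over spheres}

Let $u_1,\dots,u_n$ be independent random vectors, uniformly distributed on the unit sphere of $\C^n$. We write $\langle u,v\rangle=\sum u_j\bar v_j$ for the Hermitian product, $\E$ for the expectation, and $(x)_r=x(x+1)\cdots(x+r-1)$.

\begin{prop}\label{sphere}
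We have
\[
J(X)=\frac1{(n-1)!^{\,n}}\;\E\prod_{i\neq k}\frac1{1+X_{ik}\langle u_i,u_k\rangle}.
\]
In particular, $J$ extends holomorphically to the polydisc $|X_{ik}|<1$.
\end{prop}

\begin{proof}
Let $g_1,\dots,g_n$ be independent standard complex Gaussian vectors in $\C^n$. For small $N$, the Gaussian integral gives
\[
\det(1+N)^{-n}=\E\exp\Big(-\sum_{i\neq k}N_{ik}\langle g_i,g_k\rangle\Big)
=\sum_\nu\prod_{i\neq k}\frac{(-N_{ik})^{\nu_{ik}}}{\nu_{ik}!}\;
\E\prod_{i\neq k}\langle g_i,g_k\rangle^{\nu_{ik}}.
\]
The last expectation vanishes unless $d_i=\sum_k\nu_{ik}$ equals $\sum_k\nu_{ki}$ for every $i$, and the same is true with $u_i$ in place of $g_i$. In the remaining terms, passing from $g_i$ to $u_i$ produces the factor $\E|g_i|^{2d_i}=(n)_{d_i}$.

Now put $N=X\circ s$ and integrate over $\Delta$. By Dirichlet's formula, the $i$-th simplex contributes
\[
\frac{\prod_k\nu_{ik}!}{(d_i+n-1)!}=\frac{\prod_k\nu_{ik}!}{(n-1)!\,(n)_{d_i}}.
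\]
The factors $\nu_{ik}!$ and $(n)_{d_i}$ cancel, and a product of geometric series remains.
\end{proof}

\section{Monodromy of the integral}

\subsection{Solvable germs}

For a linear group $\Gamma$, let $P(\Gamma)$ be the last term of the derived series of the identity component of its Zariski closure. This group is connected and perfect, and it is normalised by $\Gamma$. It does not change when $\Gamma$ is replaced by a subgroup of finite index, and it is compatible with passing to subquotients of the representation. It is trivial exactly when $\Gamma$ is virtually solvable.

\begin{defn}
Let $f$ be a holomorphic germ on a smooth irreducible complex variety $S$. We call $f$ \emph{finite} if, for some proper algebraic subset $Z$, it continues along all paths in $S\sm Z$ and its branches span a finite-dimensional space $V(f)$. The image $\Gamma(f)$ of $\pi_1(S\sm Z)$ in $\mathrm{GL}(V(f))$ does not depend on $Z$. We call $f$ \emph{solvable} if it is finite and $\Gamma(f)$ is virtually solvable.
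\end{defn}

Since $P(\Gamma(f))$ is normal, a finite germ is solvable if and only if this group fixes it.

We will use three facts from \cite[Lemma 1.5]{Nor}. Let $\rho:S'\to S$ be a dominant morphism of smooth irreducible complex varieties.
\begin{itemize}
\item[(A)] Over a non-empty Zariski open subset of $S$, the map $\rho$ is a topological fibre bundle.
\item[(B)] The image of $\pi_1(S')$ has finite index in $\pi_1(S)$.
\item[(C)] Suppose that the general fibre $\Phi$ is connected, and that outside a subset of codimension $2$ every fibre has a smooth point. Then $\pi_1(\Phi)\to\pi_1(S')\to\pi_1(S)\to1$ is exact.
\end{itemize}

The next lemma is an elementary case of the stability properties in Khovanskii's topological Galois theory \cite{Kho}.

\begin{lem}\label{closure}
\begin{enumerate}
\item Solvable germs are stable under analytic continuation, linear combinations, differentiation and multiplication by rational functions.
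\item If $f$ is finite and $\rho$ is dominant, then $f\circ\rho$ is finite. It is solvable if and only if $f$ is.
\item Let $f$ be a finite (resp.\ solvable) germ at a point $o$ of an affine space. Then its restriction to an affine subspace through $o$ is finite (resp.\ solvable).
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the new monodromy representation is a subquotient of a direct sum of the old ones. Assertion (2) follows from (B) and the criterion in terms of $P$.

For (3) it suffices to treat a hyperplane $\{x=0\}$. Take $Z$ to be a hypersurface, and let $Z'$ be the union of its components other than $\{x=0\}$. After moving $o$ slightly inside the hyperplane, we have $o\notin Z'$. Let $V'\subset V(f)$ consist of the elements which extend holomorphically across $\{x=0\}$ near $o$. It contains $f$.

Let $\delta$ be a path in $\{x=0\}\sm Z'$ starting at $o$. For small $\varepsilon$, the tube $\delta\times\{0<|x|\leq\varepsilon\}$ avoids $Z$. An element of $V'$, continued along this tube, stays single-valued in $x$. Its Laurent coefficients of negative index vary analytically along $\delta$, so they stay zero. Thus the restriction of $f$ continues along $\delta$. When $\delta$ is a loop, $V'$ is preserved and restriction commutes with continuation. The monodromy group of the restriction is therefore a quotient of a subgroup of $\Gamma(f)$.
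\end{proof}

Let $d=n(n-1)$. Let $U_X$ be the complement of $\{\det(1+X\circ s)=0\}$ in the affine space of the $s_{ik}$, and let $D$ be the union of the hyperplanes which bound $\Delta$. Over a non-empty Zariski open set of parameters, the groups $\HH_d(U_X,D\cap U_X)$ form a local system. The function $J$ is the pairing of the flat section $[\Delta]$ with an algebraic family of forms. Hence $J$ and $I$ are finite.

\subsection{Restriction to a cycle of length five}

From now until Section \ref{lowdim}, we assume $n\geq5$. Set
\[
X_{i,i+1}=-x_i,\qquad X_{i+1,i}=-y_i\qquad(i\in\Z/5=\{1,\dots,5\}),
\]
and let all the other entries of $X$ be zero. Let $G$ denote the restriction of $(n-1)!^{\,n}J$ to this subspace. We also put
\[
z_i=x_iy_i,\qquad A=x_1\cdots x_5,\qquad B=y_1\cdots y_5.
\]

\begin{lem}\label{spectral}
For $|x_i|,|y_i|<1$ we have
\begin{equation}\label{series}
G=\sum_{p,q\geq0}\delta_{p,q}\,A^pB^q\prod_{i=1}^5\varphi_{p,q}(z_i),
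\end{equation}
where
\[
\delta_{p,q}=\frac{p+q+n-1}{n-1}\,\frac{(n-1)_p(n-1)_q}{p!\,q!},
\qquad
\varphi_{p,q}(z)=\sum_{j\geq0}\frac{(p+j)!\,(q+j)!}{j!\,(n)_{p+q+j}}\,z^j.
\]
\end{lem}

\begin{proof}
The space $L^2(S^{2n-1})$ is the orthogonal sum of the spaces $\mathcal H_{p,q}$ of harmonic polynomials of bidegree $(p,q)$. These are pairwise non-isomorphic irreducible representations of $\mathrm U(n)$, and $\dim\mathcal H_{p,q}=\delta_{p,q}$. See \cite{Fol}, where a similar expansion is made for the Poisson--Szeg\H o kernel.

By Proposition \ref{sphere}, $G$ is the trace of $T_1\cdots T_5$, where $T_i$ has the kernel
\[
\frac1{(1-x_i\langle u,v\rangle)(1-y_i\langle v,u\rangle)}
=\sum_{r,r'\geq0}x_i^ry_i^{r'}\langle u,v\rangle^r\langle v,u\rangle^{r'}.
\]
Each term commutes with $\mathrm U(n)$, so it acts by a scalar on $\mathcal H_{p,q}$. To find this scalar we use $\psi(v)=v_1^p\bar v_2^{\,q}$.

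Let $g$ be a standard Gaussian vector and $u$ a unit vector. In Wick's formula for $\E[\langle u,g\rangle^r\langle g,u\rangle^{r'}\psi(g)]$, no two factors of $\psi$ can be paired with each other. The expectation therefore vanishes unless $r=p+j$ and $r'=q+j$ for some $j\geq0$. In that case it equals
\[
\frac{r!}{j!}\cdot\frac{r'!}{j!}\cdot j!\;\psi(u).
\]
Passing from $g$ to the sphere divides this by $(n)_{p+q+j}$. So $T_i$ acts on $\mathcal H_{p,q}$ by $x_i^py_i^q\varphi_{p,q}(z_i)$, and \eqref{series} follows.
\end{proof}

We have
\[
\varphi_{p,q}(z)=\frac{p!\,q!}{(n)_{p+q}}\,\Fh(p+1,q+1;p+q+n;z),
\]
which has a logarithmic singularity at $z=1$. The connection formula \cite[15.3.11]{AS} and Euler's transformation \cite[15.3.3]{AS} give the coefficient of $\log(1-z)$. It is
\begin{equation}\label{jump}
-(n-1)\frac{(z-1)^{n-2}}{z^{p+q+n-1}}\,Q_{p,q}(z),
\qquad Q_{p,q}(z)=\Fh(-p,-q;n-1;1-z).
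\end{equation}
Here $Q_{p,q}$ is a polynomial. For $|z|\leq1$ it is bounded by $\sum_j\binom pj\binom qj2^j\leq3^{p+q}$. The Chu--Vandermonde identity gives
\begin{equation}\label{cancel}
Q_{p,q}(0)=\frac{(n-1)_{p+q}}{(n-1)_p(n-1)_q},
\qquad\text{and hence}\qquad
\delta_{p,q}\,\varphi_{p,q}(0)=\frac1{Q_{p,q}(0)}.
\end{equation}

\begin{prop}\label{notsolv}
For $n\geq5$, the germs $J$ and $I$ are not solvable.
\end{prop}

\begin{proof}
By Lemma \ref{closure} it is enough to consider $J$. Suppose that it is solvable. All the germs constructed below are then solvable, again by Lemma \ref{closure}.

Restrict $G$ to $x_1=\dots=x_4=\frac12$. On this subspace $(z_1,\dots,z_4,A,B)$ are birational coordinates, and
\[
z_5=AB/\zeta,\qquad\text{where }\zeta=z_1z_2z_3z_4.
\]

\textbf{Continuation.} Fix a loop in $\C\sm\{0,1\}$ which starts at $\frac14$, follows the real axis, turns once around $1$ and returns. The Taylor coefficients of $\varphi_{p,q}$ lie in $[0,1]$. So $\varphi_{p,q}$ is bounded by $2$ on $|z|\leq\frac12$, and its derivative at $\frac14$ is also bounded independently of $p$ and $q$. By the hypergeometric equation, the vector
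\[
\Big(\varphi_{p,q},\ \frac{\varphi_{p,q}'}{p+q+1}\Big)
\]
satisfies a first order system whose matrix is $O(p+q+1)$ near the loop. Gr\"onwall's inequality then bounds the continuation of $\varphi_{p,q}$, in a neighbourhood of the loop, by $K^{p+q+1}$ for some constant $K$.

Take $A$ and $B$ sufficiently small. While $z_1,\dots,z_4$ move near the loop, we have $|z_5|\leq\frac12$ and the series \eqref{series} converges normally. It can therefore be continued term by term.

For $i=1,\dots,4$ in turn, continue along the loop in $z_i$ and subtract the previous germ. This replaces $\varphi_{p,q}(z_i)$ by $2\pi\sqrt{-1}$ times \eqref{jump}. Divide by the resulting rational factor, which does not depend on $p$ and $q$, and put $A=\alpha\zeta$, $B=\beta\zeta$. We obtain
\[
\sum_{p,q\geq0}\delta_{p,q}\,\alpha^p\beta^q\,\varphi_{p,q}(\alpha\beta\zeta)\prod_{i=1}^4Q_{p,q}(z_i).
\]

\textbf{Restriction.} The last series is holomorphic for $|z_i|<1$ and $\alpha,\beta$ small. Restrict it to $z_1=\dots=z_4=0$. With $r=n-2$, formula \eqref{cancel} shows that the result is
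\begin{equation}\label{cube}
\sum_{p,q\geq0}Q_{p,q}(0)^3\alpha^p\beta^q
=r!^3\sum_{p,q\geq0}\left(\frac{(p+q+r)!}{(p+r)!\,(q+r)!}\right)^3\alpha^p\beta^q.
\end{equation}
A polynomial in $\alpha\partial_\alpha+\beta\partial_\beta$ multiplies the coefficient of $\alpha^p\beta^q$ by the cube of $(p+q+r+1)_r$. After a further multiplication by $(\alpha\beta)^r/r!^3$, we get the terms with $p,q\geq r$ of
\[
\mathcal F(\alpha,\beta)=\sum_{p,q\geq0}\binom{p+q}p^3\alpha^p\beta^q.
\]
For fixed $p$ the binomial coefficient is a polynomial in $q$, and symmetrically. The missing terms thus add up to a rational function, and $\mathcal F$ is solvable.

\textbf{Conclusion.} MacMahon's identity \cite{Mac} states that
\[
\sum_{p+q=k}\binom kp^3\alpha^p\beta^q
=\sum_{0\leq2j\leq k}\frac{(k+j)!}{(k-2j)!\,j!^3}\,(\alpha\beta)^j(\alpha+\beta)^{k-2j}.
\]
Summing over $k$ gives
\[
\mathcal F(\alpha,\beta)=\frac1{1-\alpha-\beta}\;
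\Fh\Big(\frac13,\frac23;1;\frac{27\alpha\beta}{(1-\alpha-\beta)^3}\Big).
\]
By Lemma \ref{closure}(2), the germ $\Fh(\frac13,\frac23;1;z)$ is solvable. But its differential equation is irreducible, and its local monodromies at $0$ and $1$ are non-trivial unipotent matrices. They generate a Zariski dense subgroup of $\mathrm{SL}_2$. This is a contradiction.
\end{proof}

\begin{rem}
A cycle of length $k$, with $3\leq k\leq n$, leads in the same way to the exponent $k-2$ in \eqref{cube}. The series $\sum\binom{p+q}p^{k-2}\alpha^p\beta^q$ is rational for $k=3$ and algebraic for $k=4$. For $k=5$ it is a period of a family of elliptic curves. This is the origin of the bound $n\geq5$.
\end{rem}

\section{Families of faces}

The matrices $W$ which occur in Proposition \ref{simplex} satisfy strong congruence conditions. We must therefore check that some family of actual faces retains the monodromy of $I$.

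\subsection{Lines of simplices}

Let $\W$ be the vector space of complex matrices with zero diagonal whose rows all have the same sum. This sum is denoted by $\sigma$, and $H$ is the affine hyperplane $\{\sigma=1\}$ of $\W$. Let $\mathcal A$ be the variety of points $(a_1:\dots:a_n)$ with $\sum a_i=0$ and all $a_i\neq0$. For $a\in\mathcal A$, define $R(a)\in H$ by
\[
R(a)_{ik}=-a_k/a_i\qquad(i\neq k).
\]
For $(c,a)\in H\times\mathcal A$, let $L_{c,a}$ be the line $m\mapsto mc+R(a)$ in $\W$.

\begin{defn}
A point $(c,a)\in H\times\mathcal A$ is \emph{arithmetic} if $a$ is represented by an integer vector and there is an integer $t>0$, prime to all the $a_i$, such that for $i\neq k$
\[
0<c_{ik}<1,\qquad c_{ik}\equiv t\,a_k/a_i\pmod\Z.
\]
\end{defn}

\begin{lem}\label{lines}
Let $(c,a)$ be arithmetic. Let $m$ be a sufficiently large integer with $mt\equiv1$ modulo $a_1\cdots a_n$. Denote by $F_m$ the simplex $F$, taken with the lattice $\Lambda_m=\Z^n+\Z\,a/m$. Then $F_m$ has normalised volume $m$ and an interior lattice point, and
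\[
\mu(F_m)=I(mc+R(a)).
\]
\end{lem}

\begin{proof}
Since $\sum a_i=0$, we have $h(\Lambda_m)=\Z$. Since $m$ is prime to each $a_i$, each coordinate identifies $\Lambda_m/\Z^n$ with $\frac1m\Z/\Z$. In particular the volume is $m$.

The lattice point $\frac{mt-1}{a_i}\cdot\frac am$ has $i$-th coordinate $t-1/m$. For $k\neq i$ its $k$-th coordinate is $ta_k/a_i-a_k/(ma_i)$. It is therefore congruent modulo $\Z^n$ to the point $w^{(i)}$ attached to $W=mc+R(a)$. As $\sigma(W)=m+1$, we have $h(w^{(i)})=1$. For large $m$ we also have $W_{ik}\geq n$, so Proposition \ref{simplex} applies.

Finally, for large $m$ the lattice point $w^{(1)}+2\operatorname{sgn}(a_1)\,a/m$ has positive coordinates with sum $1$.
\end{proof}

\begin{lem}\label{relations}
If $\sum_{i\neq k}\lambda_{ik}a_k/a_i$ is constant on $\mathcal A$, then $\lambda_{ik}$ does not depend on $k$. Consequently, the points $R(a)$ span $H$ as an affine space.
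\end{lem}

\begin{proof}
There is no pole along $a_i=0$. So $\sum_{k\neq i}\lambda_{ik}a_k$ vanishes whenever $\sum_{k\neq i}a_k=0$.
\end{proof}

\begin{lem}\label{dense}
The arithmetic points are dense, for the usual topology, in the set of real points $(c,a)$ with $c_{ik}>0$ for all $i\neq k$.
\end{lem}

\begin{proof}
Let $(c^0,a^0)$ be such a point. By Lemma \ref{relations}, after a small change of $a^0$ we may assume that a rational combination $\sum\lambda_{ik}a^0_k/a^0_i$ is rational only when $\lambda_{ik}$ does not depend on $k$.

Consider the subtorus of $(\R/\Z)^{d}$ on which all row sums vanish. By Kronecker's theorem, the positive even multiples of $(a^0_k/a^0_i)_{i\neq k}$ are dense in it, and hence so are the positive odd multiples. This subtorus contains the class of $c^0$. We can thus choose an odd $t>0$ for which the fractional parts of the numbers $t\,a^0_k/a^0_i$ are close to the $c^0_{ik}$.

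Choose a vector $\epsilon$ with entries in $\{1,-1,-2\}$ and sum zero. The integer vectors $a$ with $\sum a_i=0$ and $a\equiv\epsilon\pmod t$ have dense directions in the hyperplane $\sum a_i=0$. Take one whose direction is very close to $a^0$. Its entries are prime to $t$. The fractional parts $c_{ik}$ of $t\,a_k/a_i$ are close to the $c^0_{ik}$. Their row sums are integers close to $1$, so they equal $1$.
\end{proof}

\subsection{A Lefschetz property}

The lines $L_{c,a}$ are not general, since each passes through one of the special points $R(a)$. They nevertheless carry the whole fundamental group.

\begin{lem}\label{lefschetz}
Let $Z\subset\W$ be a hypersurface containing $H$. There is a non-empty Zariski open set $Y\subset H\times\mathcal A$ such that, for $(c,a)\in Y$, the line $L_{c,a}$ is not contained in $Z$ and
\[
\pi_1(L_{c,a}\sm Z)\longrightarrow\pi_1(\W\sm Z)
\]
is surjective.
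\end{lem}

\begin{proof}
By (A), the curves $L_{c,a}\sm Z$ form a fibre bundle over some non-empty Zariski open set $Y$. The surjectivity does not depend on the point of $Y$, so it suffices to prove it for general $a$ and general $c$.

Let $Z_1\neq H$ be an irreducible component of $Z$, of degree $e$. It is a cone with vertex $R$ exactly when all the derivatives of order $e-1$ of its equation vanish at $R$. The set of such vertices is therefore an affine subspace of $Z_1$, possibly empty. It does not contain $H$. By Lemma \ref{relations}, it does not contain $R(a)$ for general $a$.

Fix such an $a$, for all the components $Z_1$ at once, and consider the smooth map
\[
\W\sm Z\longrightarrow H,\qquad W\longmapsto\frac{W-R(a)}{\sigma(W)-1}.
\]
Its fibre over $c$ is $L_{c,a}\sm Z$, which is connected. If these fibres were empty along a hypersurface of $H$, the corresponding lines would fill a component of $Z$, different from $H$, which is a cone with vertex $R(a)$. So they are non-empty outside codimension $2$. Since $H$ is simply connected, (C) gives the result.
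\end{proof}

\subsection{The absence of a formula}

Let $\mathcal P$ be the smallest ring of germs of functions at $m\to+\infty$ which contains the algebraic functions and is closed under taking primitives. It contains every branch of every multiple polylogarithm evaluated at algebraic functions of $m$, since the derivative of such a function is a combination of those of lower weight. We call a quotient of two elements of $\mathcal P$ a \emph{polylogarithmic expression}.

Recall that a function is \emph{Liouvillian} if it lies in a field obtained from $\C(m)$ by successively adjoining algebraic elements, primitives and exponentials of primitives.

\begin{thm}\label{main}
Let $n\geq5$. There are an infinite arithmetic progression $\mathcal M$ of positive integers and, for $m\in\mathcal M$, lattice simplices $F_m$ of dimension $n-1$ in $\R^n$, with the following properties.
\begin{enumerate}
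\item The simplex $F_m$ has normalised volume $m$, lies at lattice distance $1$ from the origin and has an interior lattice point.
\item There is a unique function $f$, holomorphic at infinity, with $f(m)=\mu(F_m)$ for all $m\in\mathcal M$. Its monodromy group is not virtually solvable, and $f$ is not Liouvillian.
\item No polylogarithmic expression equals $\mu(F_m)$ for infinitely many $m\in\mathcal M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g$ be the restriction of $I$ to $\W$. It is finite by Lemma \ref{closure}(3). We first show that it is not solvable. By \eqref{defJ}, the function $I$ is unchanged when $W$ is conjugated by a diagonal matrix near the identity. Thus $I\circ\rho$ is the pull-back of $g$ by the second projection, where
\[
\rho:(\C^\times)^n\times\W\longrightarrow\C^d,\qquad(\tau,W)\longmapsto(\tau_iW_{ik}\tau_k^{-1}).
\]
By the Perron--Frobenius theorem, the image of $\rho$ contains every matrix with positive off-diagonal entries. So $\rho$ is dominant. Lemma \ref{closure}(2) and Proposition \ref{notsolv} show that $g$ is not solvable.

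Choose a hypersurface $Z\supset H$ outside which $g$ continues, and put $P=P(\Gamma(g))$. The span $V_1$ of the elements $pv-v$, for $p\in P$ and $v\in V(g)$, is non-zero and stable under $\Gamma(g)$. The common zeros of its elements therefore form a proper closed analytic subset $E$ of $\W\sm Z$.

Let $Y$ be as in Lemma \ref{lefschetz}. Consider the real points $(c,a)\in Y$ with all $c_{ik}>0$ and with $L_{c,a}\not\subset Z\cup E$. They form an open set. It is non-empty, because for fixed real $a$ the points $mc+R(a)$ fill an open subset of $\W(\R)$ as $m$ and $c$ vary. By Lemma \ref{dense} it contains an arithmetic point $(c,a)$. Lemma \ref{lines} then provides $\mathcal M$ and the $F_m$, with property (1) and with
\[
f(m)=I(mc+R(a)).
\]
This function is holomorphic at infinity. It is determined by its values on $\mathcal M$, which accumulates there.

By Lemma \ref{lefschetz}, restriction to $L_{c,a}$ is an equivariant surjection $V(g)\to V(f)$, and $\Gamma(f)$ is the image of $\Gamma(g)$. This surjection does not kill $V_1$, since $L_{c,a}\sm Z$ is not contained in $E$. Hence $P$ acts non-trivially on $V(f)$, and $f$ is not solvable. A Liouvillian function has a virtually solvable monodromy group whenever it is finite \cite{Kho}. This proves (2).

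Every element of $\mathcal P$ is a polynomial in $\log m$ whose coefficients are convergent Laurent series in some $m^{-1/e}$. Indeed, algebraic functions have this form, and it is preserved by products and primitives. A non-zero function of this form has no large real zeros, as its leading term shows. Suppose that $g_1/g_2$, with $g_1,g_2\in\mathcal P$, equals $\mu(F_m)$ for infinitely many $m$. Then $g_2f-g_1$ vanishes identically. So $f=g_1/g_2$ is Liouvillian, which contradicts (2).
\end{proof}

\begin{rem}
One may normalise the frequencies by a constant, or divide $\mu(F_m)$ by the order of the automorphism group of $F_m$. This does not affect (3), because that order takes finitely many values. The pair $(c,a)$ is obtained by a density argument; we do not exhibit a particular one.
\end{rem}

\section{Motivic frequencies}

\subsection{Dimension at least five}

We use Nori motives and their formal periods over $\Q$; see \cite{HMS}. The motivic Galois group acts on the formal period $[M,\eta,\gamma]$ through the Betti class $\gamma$. We call a formal period \emph{mixed Artin--Tate} if it comes from a motive which becomes mixed Tate over a number field. The group acts on the span of the orbit of such a period through a virtually solvable quotient. The period conjecture asserts that the map from formal periods to complex numbers is injective.

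Keep the family of Theorem \ref{main}, and write $U_m=U_X$ for $X=1/(mc+R(a))$. Formula \eqref{defJ} presents $\mu(F_m)$ as a period $\langle\gamma,\eta_m\rangle$ of
\[
M_m=\HH^d(U_m,D\cap U_m),\qquad\gamma=[\Delta].
\]
We put $\mu^{\mathfrak m}(F_m)=[M_m,\eta_m,\gamma]$.

\begin{thm}\label{nontate}
For all $m\in\mathcal M$ with $m\leq x$, apart from $O(\sqrt x)$ exceptions, the formal period $\mu^{\mathfrak m}(F_m)$ is not mixed Artin--Tate. If the period conjecture holds, then for these $m$ the number $\mu(F_m)$ does not lie in the $\overline\Q$-algebra generated by $\pi^{\pm1}$ and the values of multiple polylogarithms at algebraic points.
\end{thm}

\begin{proof}
Fix a prime $l$. Choose a non-empty open subset $S$ of the affine line over $\Q$ on which the Betti and $l$-adic realisations of the $M_m$ form local systems. We trivialise the Betti one along a real half-line $m>m_0$. Let $\Gamma$ be its monodromy group and $P=P(\Gamma)$.

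Since $f$ is not solvable, there is $p\in P(\C)$ such that
\[
g(m)=\langle p\gamma-\gamma,\eta_m\rangle
\]
is not identically zero. The Gauss--Manin connection is regular \cite{Del}, and its local monodromy at infinity is quasi-unipotent. So $g$ has an expansion of the form used in the proof of Theorem \ref{main}(3), and $g(m)\neq0$ for large real $m$.

By the $l$-adic form of Hilbert's irreducibility theorem \cite[\S10.6]{Ser}, for $m$ outside a thin set, $\operatorname{Gal}(\overline\Q/\Q)$ has the same image on the $l$-adic realisation of $M_m$ as the arithmetic fundamental group of $S$. That image contains $\Gamma$, and it is contained in the $\Q_l$-points of the motivic Galois group of $M_m$. For such $m$, the motivic Galois group therefore contains $P$.

If $\mu^{\mathfrak m}(F_m)$ is mixed Artin--Tate, it is fixed by the connected perfect group $P$. Applying the period map gives $g(m)=0$. So the exceptions lie in the union of a thin set and a finite set. A thin set contains $O(\sqrt x)$ positive integers up to $x$ \cite[\S9.7]{Ser}.

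For the last assertion, every element of the algebra in question is the value of a mixed Artin--Tate formal period.
\end{proof}

\subsection{Dimension at most four}\label{lowdim}

We now allow $F$ to be any lattice polytope of dimension $n-1$ in a hyperplane $\{h=1\}$. For $n=3$, Karpenkov observed that the domain of integration is often a finite union of products of triangles \cite{Kar07}. An interior lattice point guarantees the analogous property in every dimension.

\begin{lem}\label{finite}
If $F$ has a lattice point in its relative interior, then $n!\,\mu(F)$ is a finite sum of integrals of $\pm\omega$ over products of $n$ closed rational simplices of $\PP^{n-1}$. The determinant does not vanish on any of these products.
\end{lem}

\begin{proof}
Let $z$ be the interior point. Choose $r>0$ such that $F$ contains the ball of radius $2r$ about $z$ in $\{h=1\}$. Let $C$ be a cone containing $F$, and put $C_1=C\cap\{h=1\}$.

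Suppose that $C_1$ contains a point $x$ with $|x-z|=T$. By convexity, it contains the points $z+s(x-z)+y$ with $0\leq s\leq\frac12$, $h(y)=0$ and $|y|\leq r$. Allowing $|s|\leq\frac12$ gives a convex body which is symmetric about $z$ and whose volume tends to infinity with $T$. By van der Corput's form of Minkowski's theorem, for $T$ large enough it contains more than $2\,\#(F\cap\Lambda)$ lattice points. Fix such a $T$; it depends only on $F$. Then $C_1$ contains a lattice point outside $F$ at distance at most $T+r$ from $z$.

If there is no such lattice point, $C_1$ therefore lies in the ball of radius $T$ about $z$, and $C\cap\{h\leq1\}$ is the pyramid over $C_1$ with apex $0$. It follows that \eqref{face} depends only on which points of a fixed finite set $\Sigma\subset\Lambda\sm\{0\}$ belong to $C$. We include the vertices of $F$ in $\Sigma$. It also follows that $C\cap\{h\leq1\}$ lies in a fixed bounded set whenever \eqref{face} holds.

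Normalise the forms by $\ell_i(z)=1$. Each $\ell_i$ then lies in the bounded polytope of forms which are non-negative on $F$. Cut this polytope into chambers by the hyperplanes $\ell(v)=0$, for $v\in\Sigma$. Up to a null set, the ordered tuples satisfying \eqref{face} form a union of products of chambers.

Suppose that the closure of one of these products contains a dependent tuple $(\ell_i)$. Choose $v\neq0$ with $h(v)\leq0$ and $\ell_i(v)=0$ for all $i$. For any given $s>0$, all nearby cones contain $z+sv$. For large $s$ this contradicts the uniform bound above. It remains to triangulate the chambers.
\end{proof}

Call a variety over a number field \emph{Tate} if, after a finite extension, its motive with compact support lies in the triangulated category of mixed Tate motives. If two of the varieties $X$, $X'$ and $X\sm X'$ are Tate, with $X'$ closed in $X$, so is the third. Projective and Grassmann bundles of vector bundles over a Tate variety are Tate. So are projective spaces and quadrics, singular or not.

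\begin{lem}\label{tate}
Let $n\leq4$, and let $V_1,\dots,V_n$ be non-zero subspaces of $\Q^n$. Then the variety of independent tuples in $\prod\PP(V_i)$ is Tate.
\end{lem}

\begin{proof}
For $1\leq r\leq n$, let $Y_r$ be the variety of tuples $(\ell_i)\in\prod\PP(V_i)$ which span a space of dimension exactly $r$. Let $\widetilde Y_r$ be the variety of pairs consisting of a tuple and an $r$-dimensional subspace $L$ which contains all the $\ell_i$.

As $n\leq4$, the Grassmannian of these subspaces $L$ is a projective space or the Klein quadric. Each condition $\dim(V_i\cap L)\geq k$ defines a linear section in the Pl\"ucker embedding. All intersections of these loci are thus empty, linear spaces or quadrics. By inclusion and exclusion, the strata on which the dimensions of the $V_i\cap L$ are constant are Tate. Over each stratum, $\widetilde Y_r$ is empty or a fibre product of projective bundles. Hence $\widetilde Y_r$ is Tate.

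On the other hand, $\widetilde Y_r$ contains $Y_r$ as an open subset. The complement is stratified by Grassmann bundles over the $Y_{r'}$ with $r'<r$. By induction every $Y_r$ is Tate, and in particular so is $Y_n$.
\end{proof}

\begin{thm}\label{low}
Let $n\leq4$, and let $F$ have a lattice point in its relative interior. Then $\mu(F)$ is a period of a mixed Tate motive over a number field. It therefore lies in the $\overline\Q$-algebra generated by $\pi^{\pm1}$ and the values of multiple polylogarithms at algebraic points.
\end{thm}

\begin{proof}
Let $U$ be the complement of $\{\det=0\}$ in $(\PP^{n-1})^n$. Each integral in Lemma \ref{finite} is a period of $\HH^{n(n-1)}(U,D')$, where $D'$ is the simple normal crossing divisor cut on $U$ by the facets of the $n$ simplices. The variety $U$ and all the intersections of components of $D'$ are of the kind considered in Lemma \ref{tate}. They are smooth, so by duality their ordinary motives are also Tate.

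Over a finite extension of $\Q$, the relative motive thus lies in the triangulated category of mixed Tate motives. Its cohomology objects are mixed Tate motives, with the expected realisations \cite{DG}. This proves the first assertion.

The second follows from the theorem of Kupers, Rudenko and Sierra \cite[Corollary B]{KRS}. It states that the class of every framed mixed Tate motive over a number field is a linear combination of motivic multiple polylogarithms, so that all periods of such motives are expressed by multiple polylogarithms at elements of the field.
\end{proof}

\end{document}
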